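\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Strong Markov time-changes with prescribed marginals]{Existence and uniqueness of strong Markov time-changes with prescribed marginals}
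\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a continuous curve of marginals which can be attained by time-changing a symmetric Markov process is attained by a strong Markov time-change. This process is unique in law if its clock does not jump over the marginals, and it depends continuously on the curve. Under mild conditions on the semigroup and the initial law, this extends the theorems of Kellerer and Lowther from the real line to Brownian motion in any dimension, symmetric L\'evy processes and general Dirichlet forms. As a consequence, for a symmetric generator $\cA$ and an arbitrary Borel coefficient $\sigma(t,x)\geq 0$, each solution to the Fokker--Planck equation for $\sigma\cA$ along which $\sigma$ is integrable comes from exactly one strong Markov solution to the time-change equation. Without symmetry uniqueness fails, which answers a question of Boubel and Juillet.
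\end{abstract}

\maketitle
\frenchspacing

\section{Introduction}

Recovering a Markov process from its one-dimensional marginals is a basic problem in the theory of Fokker--Planck equations, of Skorokhod embeddings and of model calibration. Let $M$ be a Markov process with generator $\cA$ on a metric space $E$, and let $\sigma\colon[0,1]\times E\to[0,\infty)$. The Fokker--Planck equation
\begin{equation}\label{eq:FP}
  \int_E f\dd\mu_t-\int_E f\dd\mu_0=\int_0^t\int_E\sigma(r,x)\cA f(x)\,\mu_r(\d x)\dd r,\quad t\in[0,1],
\end{equation}
is satisfied by the marginals of solutions to the time-change equation
\begin{equation}\label{eq:TC}
  X_t=M_{\tau_t},\qquad \tau_t=\int_0^t\sigma(r,X_r)\dd r,\quad t\in[0,1].
\end{equation}
D\"oring, Gonon, Pr\"omel and Reichmann \cite{DGPR18} prove that both equations are well-posed for a class of coefficients $\sigma(t,x)=H(x)\tilde\sigma(t,x)$, where $\tilde\sigma$ is positive and locally Lipschitz in $t$. They are motivated by the extension of Skorokhod embeddings \cite{DGPR19}, peacocks \cite{HPRY11} and Dupire's formula \cite{Dup94,CGMY04} to general Markov processes.

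In these applications the data are the marginals. For symmetric $\cA$ one writes $\mu_t-\mu_0=\cA U_t$ and obtains formally $\sigma=\partial_tU_t/\mu_t$. This quotient has no reason to be regular. It may not exist, and when it exists, \eqref{eq:FP} may have other solutions. The underlying question is therefore whether the curve $(\mu_t)$ by itself determines a Markovian time-change of $M$.

In this article we answer this question for symmetric Markov processes. Under Assumptions~\ref{ass:form} and~\ref{ass:Feller}, which concern only the semigroup and $\mu_0$, we prove the following.
\begin{itemize}
\item Every weakly continuous curve of marginals that is attained by some integrable time-change of $M$ is attained by a \emph{strong Markov} one whose clock does not jump over the marginals. The resulting process is \emph{unique} in law, is the limit of an explicit scheme, and depends continuously on the curve (Theorem~\ref{thm:main}). Continuous clocks never jump over the marginals.
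\item For \emph{every} Borel function $\sigma\geq0$, the solutions to \eqref{eq:FP} along which $\sigma$ is integrable are in bijection with the laws of strong Markov solutions to \eqref{eq:TC} with integrable clock (Theorem~\ref{thm:FP}).
\end{itemize}
Symmetry cannot be dropped. For $\cA=\partial_x$ and a continuous $\sigma$ with values in $[1,3]$, we construct two different strong Markov solutions to \eqref{eq:TC} with the same marginals (Theorem~\ref{thm:counter}). Boubel and Juillet \cite[Sec.~1.1]{BJ21} asked whether the strong Markov property singles out their Markov-quantile process among the minimal Lagrangian representatives of a curve of measures. Our example shows that it does not.

For \emph{martingales on the real line}, Kellerer \cite{Kel72} proved that there is a Markov martingale with given marginals increasing in convex order. Lowther \cite{Low08a,Low08b} proved existence, uniqueness and stability in the class of almost-continuous strong Markov martingales; see also the survey \cite{BPS22}. His theorem is the closest earlier result and the model for Theorem~\ref{thm:main}. Its proof relies on the order structure of $\R$. The simple Markov property does not suffice for uniqueness \cite{BLPS24}.

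In \emph{higher dimensions}, Pammer, Robinson and Schachermayer \cite{PRS22} obtain existence after a Gaussian regularization of the marginals. They also show that uniqueness fails among general continuous strong Markov martingales. Theorem~\ref{thm:main} shows that all three parts of Lowther's theorem persist for time-changes, with no regularization. The mimicking theorem of Bentata and Cont \cite{BC09} covers time-changed L\'evy processes, under regularity conditions on the projected coefficient.

For \emph{Fokker--Planck equations}, superposition principles \cite{Kur98,Tre16} provide some process with the given marginals. The strong Markov property was recently obtained by Beznea, C\^impean and R\"ockner \cite{BCR26}, who treat general diffusion operators. They assume that the marginals have sufficiently regular densities and that the equation has at most one solution dominated by a multiple of the given one. For the operators $\sigma\cA$, which may be non-local, Theorem~\ref{thm:FP} needs neither hypothesis.

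To construct the process we iterate the embedding of Bertoin and Le Jan \cite{BLJ92}, in the form suggested by Cox, Hobson and Ob\l\'oj \cite{CHO11}. On the real line this is the calibration scheme of \cite{AH11,CN17}. Its transition operators preserve potentials, and this replaces the Lipschitz property used by Kellerer and Lowther. For uniqueness we use the energy method familiar from Br\'ezis and Crandall \cite{BC79}. The new difficulty is that $\partial_tU_t$ and $\mu_t$ are measures, possibly mutually singular, so that their product has no obvious meaning. We obtain it as a limit of Riemann sums along the paths (Lemma~\ref{lem:sums}). We then use the strong Markov property to show that conditioning on the past multiplies both measures by the same function (Proposition~\ref{prop:local}).

\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:notation} fixes the setting. In Section~\ref{sec:construction} we construct the time-change. Section~\ref{sec:uniqueness} contains the main theorems, the proof of uniqueness and the counterexample. Two convergence lemmas are proved in Appendix~\ref{sec:appendix}.

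\section{Notation, Definitions and Assumptions}\label{sec:notation}

We follow \cite{FOT11} for Dirichlet forms. Let $E$ be a locally compact, complete, separable metric space and $m$ a Radon measure with full support. We fix a conservative $m$-symmetric Hunt process with laws $(\mathbf P_x)_{x\in E}$ on the space $D_E[0,\infty)$ of RCLL paths. Its semigroup is $(P_s)$, its resolvent is $(G_\lambda)$, and $G:=G_1$. Its Dirichlet form $(\cE,\F)$ on $L^2=L^2(m)$ is assumed to be regular. We write $\cE(f):=\cE(f,f)$, $\cE_\lambda:=\cE+\lambda(\cdot,\cdot)_{L^2}$, $\|f\|^2:=\cE_1(f,f)$ and $\alpha(f):=\int f\dd\alpha$. Elements of $\F$ are taken Borel and quasi-continuous, and inequalities between them hold quasi-everywhere (q.e.).

We use the following standard facts, see \cite[Sec.~1.4, 2.2, 4.2, 5.1, 5.4 and 6.1]{FOT11}.
\begin{itemize}
\item[(F1)] One has $\|\,|f|\,\|\leq\|f\|$ and $\|f\vee g\|^2\leq\|f\|^2+\|g\|^2$, and $\F\cap L^\infty$ is an algebra. Moreover,
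\begin{equation}\label{eq:spectral}
  \|f\|_{L^2}^2\leq (f,\lambda G_\lambda f)_{L^2}+\lambda^{-1}\cE(f),\quad f\in\F,\ \lambda>0.
\end{equation}
\item[(F2)] A measure $\alpha$ has \emph{finite energy} if it defines a bounded functional on $(\F\cap C_c(E),\|\cdot\|)$. The norm of this functional is denoted by $\|\alpha\|_*$. Then $\alpha(f)=\cE_1(G\alpha,f)$ for all $f\in\F$ and a unique $G\alpha\in\F$, called a \emph{potential}. Potentials form a closed convex cone. Each such $\alpha$ is an increasing limit of finite measures with bounded potentials.
\item[(F3)] If the law $\nu$ of $M_0$ has finite energy, then $M$ a.s.\ avoids any given set of zero capacity. For $f\in\F$ the process $f(M)$ is RCLL, and
\[
  \P\Big(\sup_{s\leq c}|f(M_s)|>\eps\Big)\leq e^c\eps^{-1}\|\nu\|_*\|f\|.
\]
\item[(F4)] A measure $\alpha$ of finite energy is the Revuz measure of a positive continuous additive functional $A^\alpha$. One has $G\alpha=\mathbf E_\cdot\int_0^\infty e^{-s}\dd A^\alpha_s$ and $\d A^{g\alpha}=g(M)\dd A^\alpha$. If $f\in\F$ and $\cE(f,\cdot)=\alpha-\beta$ with $\alpha,\beta$ of finite energy, then $f(M)+A^\alpha-A^\beta$ is a martingale. This holds under $\mathbf P_x$ for q.e.\ $x$, and for initial laws of finite energy.
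\item[(F5)] For $\gamma,\eta$ of finite energy, $W^\gamma_\lambda\eta:=\mathbf E_\cdot\int_0^\infty e^{-\lambda s-A^\gamma_s}\dd A^\eta_s$ belongs to $\F$ and
\[
  \cE_\lambda(W_\lambda^\gamma\eta,f)+\gamma(f\,W_\lambda^\gamma\eta)=\eta(f),\quad f\in\F.
\]
In particular $\eta'(W^\gamma_\lambda\eta)=\eta(W^\gamma_\lambda\eta')$, and $G\eta-W_1^\gamma\eta$ is a potential.
\end{itemize}

\begin{definition}\label{def:TC}
Let $M$ be an adapted RCLL process on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_s),\P)$ with the usual conditions. Suppose that $M_{S+\cdot}$ has conditional law $\mathbf P_{M_S}$ given $\mathcal F_S$ for every finite stopping time $S$. A \emph{time-change} is a right-continuous non-decreasing family of stopping times $(\tau_t)_{t\in[0,1]}$ with $\tau_0=0$ and $\E[\tau_1]<\infty$. We always write $X_t:=M_{\tau_t}$. The time-change \emph{embeds} $\mu=(\mu_t)_{t\in[0,1]}$ if $X_t$ has law $\mu_t$ for all $t$. A \emph{solution} to \eqref{eq:TC} is a time-change that satisfies \eqref{eq:TC} a.s.
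\end{definition}

As usual, it is enough to check the Markov property of $M$ at deterministic times, for a filtration whose usual augmentation is $(\mathcal F_s)$.

\begin{definition}\label{def:SM}
Let $(\mathcal H_t)$ be the usual augmentation of the filtration generated by an RCLL process $(X_t)_{t\in[0,1]}$. We call $X$ \emph{strong Markov} if for each bounded Borel function $\Psi$ on $[0,1]\times D_E[0,1]$ there is a Borel function $g$ such that
\[
  \E[\Psi(\rho,X_{\rho\vee\cdot})\,|\,\mathcal H_\rho]=g(\rho,X_\rho)\quad\text{for all $(\mathcal H_t)$-stopping times }\rho\leq1.
\]
\end{definition}

\begin{definition}\label{def:admissible}
A weakly continuous curve $\mu=(\mu_t)_{t\in[0,1]}$ of probability measures of finite energy is \emph{admissible} if there are functions $U_t\in\F\cap L^1\cap L^\infty$, non-decreasing in $t$ and with $U_0=0$, such that
\[
  \cE(U_t,f)=\mu_0(f)-\mu_t(f),\quad f\in\F,\ t\in[0,1].
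\]
\end{definition}

The monotonicity of $U$ says that $\mu$ increases in the balayage order. For a partition $(t_k)$ of $[0,1]$ we write $\Delta_kU:=U_{t_{k+1}}-U_{t_k}$, and similarly for other families.

\begin{definition}\label{def:NS}
Let $\tau$ embed an admissible curve $\mu$. For $n\in\mathbb N$ and $t_k=k2^{-n}$ set
\begin{equation}\label{eq:ak}
  a_k:=A^{\mu_{t_{k+1}}}_{\tau_{t_{k+1}}}-A^{\mu_{t_{k+1}}}_{\tau_{t_k}},\quad 0\leq k<2^n.
\end{equation}
We call $\tau$ \emph{non-skipping} if $\max_ka_k\to0$ in probability as $n\to\infty$.
\end{definition}

Informally, if the clock jumps at time $t$, then the omitted piece of the path of $M$ does not meet the mass of $\mu_t$. This condition plays the role of Lowther's almost-continuity. It holds for all continuous clocks by Lemma~\ref{lem:sums}. Jumps cannot be excluded altogether, since for Brownian motion all $\mu_t$ might be carried by the integers.

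\subsection{Assumptions}

The first assumption is in force throughout. The second one serves to formulate \eqref{eq:FP} and to make admissibility automatic.

\begin{assumption}\label{ass:form}
(i) $G(x,\cdot)\ll m$ for all $x\in E$. \quad (ii) If $f\in\F$ and $\cE(f)=0$, then $f=0$.
\end{assumption}

\begin{assumption}\label{ass:Feller}
$(P_s)$ is a Feller semigroup with generator $\cA$, and $\mathcal D$ is a core for $\cA$. There are $c,C>0$ such that $P_c(x,\cdot)\leq Cm$ for all $x$. The initial law satisfies $\mu_0G\leq Cm$.
\end{assumption}

\begin{example}
Assumption~\ref{ass:form}~(ii) holds for transient processes, and for irreducible ones with $m(E)=\infty$. All the conditions on the semigroup hold for Brownian motion in $\R^d$ and for uniformly elliptic symmetric operators in divergence form with bounded measurable coefficients. They hold for symmetric L\'evy processes with a bounded density at some time, such as stable and variance gamma processes. They also hold for continuous-time random walks on infinite connected graphs of bounded degree. The condition on $\mu_0$ holds if $\mu_0$ has a bounded density. It holds for every $\mu_0$ if $G$ has a bounded kernel.
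\end{example}

Under Assumption~\ref{ass:Feller}, an \emph{integrable solution} to \eqref{eq:FP} is a Borel curve of probability measures which satisfies $\int_0^1\int_E\sigma(t,x)\,\mu_t(\d x)\dd t<\infty$ and \eqref{eq:FP} for all $f\in\mathcal D$.

\begin{lemma}\label{lem:automatic}
Under Assumption~\ref{ass:Feller}, a curve $\mu$ is admissible in each of the following cases:
\begin{enumerate}
\item[(i)] $\mu$ is weakly continuous and is embedded by some time-change;
\item[(ii)] $\mu$ is an integrable solution to \eqref{eq:FP}. In this case $U_t\,m=\int_0^t\sigma(r,\cdot)\mu_r\dd r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Gamma_t(f):=\E\int_0^{\tau_t}f(M_s)\dd s$ in case (i), and $\Gamma_t:=\int_0^t\sigma(r,\cdot)\mu_r\dd r$ in case (ii). These finite measures increase with $t$. In both cases $\mu$ is weakly continuous, and $\mu_t(f)-\mu_0(f)=\Gamma_t(\cA f)$ for all $f$ in the domain of $\cA$. Taking $f=\int_0^cP_sg\dd s$ with $0\leq g\in C_c(E)$ gives
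\[
  \Gamma_t(g)\leq\Gamma_t(P_cg)+\mu_0(f)\leq C(\Gamma_1(E)+e^c)\,m(g).
\]
Thus $\Gamma_t=U_tm$ with $U_t\in L^1\cap L^\infty$. Taking $f=Gg$ gives
\begin{equation}\label{eq:resolvent}
  \mu_tG=\mu_0G+(GU_t-U_t)m.
\end{equation}
Hence $\mu_tG\leq C'm$ for some $C'$. The measures $\lambda\mu_tG_{\lambda+1}$ have bounded densities, mass at most $1$ and potentials at most $C'$. Their norms $\|\cdot\|_*$ are therefore at most $\sqrt{C'}$. They converge weakly to $\mu_t$ as $\lambda\to\infty$, so $\mu_t$ has finite energy. Now \eqref{eq:resolvent} reads $U_t=GU_t+G\mu_0-G\mu_t$, which gives $U_t\in\F$ and $\cE(U_t,\cdot)=\mu_0-\mu_t$.
\end{proof}

\section{Strong Markov Time-Changes with Prescribed Marginals}\label{sec:construction}

In this section $\mu$ is an admissible curve. We first embed finitely many of its marginals and then pass to the limit.

\subsection{Constructing the Time-Change}

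We begin with two properties of $U$. Define
\[
  \Phi(t):=\mu_0(U_t)+\mu_t(U_t)=2\mu_0(U_t)-\cE(U_t).
\]

\begin{lemma}\label{lem:energy}
For $r\leq t$ and $D:=U_t-U_r$ one has
\begin{equation}\label{eq:energy}
  \|\mu_t-\mu_r\|_*^2\leq\cE(D)\leq\mu_r(D)\leq\Phi(t)-\Phi(r).
\end{equation}
The map $t\mapsto U_t$ is continuous in $\F$ and in $L^1$.
\end{lemma}

\begin{proof}
We have $\mu_r-\mu_t=\cE(D,\cdot)$ and $\Phi(t)-\Phi(r)=2\mu_0(D)-\cE(U_r+U_t,D)=\mu_r(D)+\mu_t(D)$. This gives \eqref{eq:energy}. By \eqref{eq:energy} and monotonicity, the one-sided limits $U_{t\pm}$ exist in $\F$ and in $L^1$. Weak continuity of $\mu$ gives $\cE(U_{t\pm}-U_t,f)=0$ for all $f\in\F\cap C_c(E)$. Hence $U_{t\pm}=U_t$ by Assumption~\ref{ass:form}~(ii).
\end{proof}

\begin{lemma}\label{lem:occupation}
Let $r\leq t$, and let $S\leq S'$ be integrable stopping times with $M_S\sim\mu_r$ and $M_{S'}\sim\mu_t$. Let $\xi$ be $\mathcal F_S$-measurable with values in $[0,1]$, and put $\alpha:=\E[\xi;M_S\in\cdot\,]$ and $\beta:=\E[\xi;M_{S'}\in\cdot\,]$. Then there is a unique $V\in\F$ with $\cE(V,\cdot)=\alpha-\beta$. For all Borel $g\geq0$ and all $\eta$ of finite energy,
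\begin{equation}\label{eq:occupation}
  \E\Big[\xi\int_S^{S'}g(M_s)\dd s\Big]=m(gV),\qquad \E\big[\xi(A^\eta_{S'}-A^\eta_S)\big]=\eta(V).
\end{equation}
If $\xi=1$, then $V=U_t-U_r$.
\end{lemma}

\begin{proof}
By Assumption~\ref{ass:form}~(i), the first identity in \eqref{eq:occupation} defines a function $V\in L^1$. Dynkin's formula for the functions $Gg$ gives $V-GV=G\alpha-G\beta$. If $\xi=1$, then $U_t-U_r$ solves the same equation, so the difference $v\in L^1$ satisfies $v=G^jv$ for all $j$. By Assumption~\ref{ass:form}~(ii) and the spectral theorem, $G^j\to0$ strongly in $L^2$. As $G$ contracts $L^1$, it follows that $G^jv\to0$ in measure. Thus $v=0$.

For general $\xi$ we conclude that $0\leq V\leq U_1$. Hence $V=GV+G\alpha-G\beta\in\F$ and $\cE(V,\cdot)=\alpha-\beta$. Uniqueness follows from Assumption~\ref{ass:form}~(ii).

For the second identity we may assume by (F2) that $f:=G\eta$ is bounded. We apply optional stopping to the martingale $f(M)+A^\eta-\int_0^\cdot f(M_s)\dd s$. The left-hand side then equals $\alpha(f)-\beta(f)+m(fV)=\cE_1(V,f)=\eta(V)$.
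\end{proof}

The next lemma describes one step of the scheme. We use the convention $1/0=\infty$.

\begin{lemma}\label{lem:step}
Let $r\leq t$ and $D:=U_t-U_r$. Let $\mathbf e$ be a standard exponential variable independent of $M$, and put
\[
  \zeta:=\inf\Big\{s\geq0:\int_0^s\frac{\d A^{\mu_t}_u}{D(M_u)}>\mathbf e\Big\},\qquad Rf:=\mathbf E_\cdot[e^{-\zeta}f(M_\zeta)].
\]
\begin{enumerate}
\item[(i)] If $M_0\sim\mu_r$, then $\E[\zeta]=m(D)$ and $M_\zeta\sim\mu_t$.
\item[(ii)] If $f$ is a potential, then so is $Rf$, and $Rf\leq f$. If $f$ is a difference of potentials, then $\|Rf\|\leq\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eps>0$ let $\gamma:=(D+\eps)^{-1}\mu_t$ and $\zeta^\eps:=\inf\{s:A_s^\gamma>\mathbf e\}$. Then $\zeta^\eps\downarrow\zeta$ as $\eps\downarrow0$.

\textit{(i)} By (F4) and integration by parts, the process
\[
  e^{-A^\gamma_s}(D+\eps)(M_s)+\int_0^se^{-A^\gamma_u}\dd A^{\mu_r}_u
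\]
is a $\mathbf P_x$-martingale for q.e.\ $x$. The expectation of its first term lies between $0$ and $P_sD+\eps$, and $P_sD\to0$ in $L^2$ as $s\to\infty$. Thus $v_\eps:=\lim_{\lambda\downarrow0}W_\lambda^\gamma\mu_r$ satisfies $D\leq v_\eps\leq D+\eps$ a.e. By the symmetry in (F5), $\E\int_0^{\zeta^\eps}g(M_s)\dd s=m(gv_\eps)$ for $0\leq g\in C_c(E)$. Letting $\eps\downarrow0$, we see that $Dm$ is the occupation measure of $M$ up to time $\zeta$. In particular $\E[\zeta]=m(D)$. By Dynkin's formula,
\[
  \E[Gg(M_\zeta)]=\mu_r(Gg)+m\big(D(Gg-g)\big)=\mu_r(Gg)-\cE(D,Gg)=\mu_t(Gg).
\]
Since a finite measure $\nu$ is determined by $\nu G$, we get $M_\zeta\sim\mu_t$.

\textit{(ii)} Define $R^\eps$ like $R$, with $\zeta^\eps$ in place of $\zeta$. For $f=G\eta$ we have
\[
  R^\eps f=\mathbf E_\cdot\int_{\zeta^\eps}^\infty e^{-s}\dd A^\eta_s=f-W_1^\gamma\eta.
\]
This is a potential below $f$, and it increases to $Rf$ as $\eps\downarrow 0$. For signed $\eta$ and $w:=W_1^\gamma\eta$, (F5) gives $\cE_1(f,w)=\eta(w)\geq\|w\|^2$. Hence $\|R^\eps f\|=\|f-w\|\leq\|f\|$. It follows that $R^\eps f\to Rf$ weakly in $\F$, and both assertions pass to the limit.
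\end{proof}

Let $\pi=(t_k)$ be a partition of $[0,1]$. Let $M_0\sim\mu_0$, and let $\mathbf e_0,\mathbf e_1,\dots$ be independent standard exponential variables, independent of $M$. The \emph{chain for $\mu$ along $\pi$} is defined by $\tau_0:=0$,
\begin{equation}\label{eq:chain}
  \tau_{t_{k+1}}:=\inf\Big\{s\geq\tau_{t_k}:\int_{\tau_{t_k}}^s\frac{\d A_u^{\mu_{t_{k+1}}}}{\Delta_kU(M_u)}>\mathbf e_k\Big\},
\end{equation}
and $\tau_t:=\tau_{t_k}$ for $t\in[t_k,t_{k+1})$. By Lemma~\ref{lem:step} it is a time-change with $X_{t_k}\sim\mu_{t_k}$. Let $R_{r,t}$ be the product of the operators $R$ of the steps made in $(r,t]$. Then
\begin{equation}\label{eq:chainMarkov}
  \E[e^{-\tau_t}f(X_t)\,|\,(X_q,\tau_q)_{q\leq r}]=e^{-\tau_r}R_{r,t}f(X_r).
\end{equation}
The operator $R_{r,t}$ preserves potentials and is a contraction on their differences. Since $R_{r,t}=R_{r,r'}R_{r',t}$, every potential $f$ satisfies
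\begin{equation}\label{eq:monotone}
  R_{r,t}f\leq R_{r',t}f\leq f,\quad r\leq r'\leq t.
\end{equation}

\subsection{Passing to the Limit}

In order to obtain stability as well, we let the curve vary. For admissible curves $\mu^n$ with functions $U^n$ we write $\mu^n\to\mu$ if
\begin{equation}\label{eq:convergence}
  \mu_0^n=\mu_0,\qquad\sup_t\|U^n_t-U_t\|\to0\qquad\text{and}\qquad\sup_nm(U_1^n)<\infty.
\end{equation}

\begin{proposition}\label{prop:limit}
Let $\mu^n\to\mu$, and let $(X^n,\tau^n)$ be the chains for $\mu^n$ along partitions with mesh tending to $0$. Let $\T\subset[0,1]$ be countable and contain the dyadic numbers. Then a subsequence of $(X^n_t,\tau^n_t)_{t\in\T}$ converges in law to $(X_t,\tau_t)_{t\in\T}$, where $\tau$ is a non-skipping time-change that embeds $\mu$.

Moreover, let $(\mathcal G_t)$ be the usual augmentation of the filtration generated by $(X,\tau)$. For each bounded Borel function $\Psi$ there is a Borel function $g$ such that
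\begin{equation}\label{eq:additive}
  \E[\Psi(\rho,X_{\rho\vee\cdot},\tau_{\rho\vee\cdot}-\tau_\rho)\,|\,\mathcal G_\rho]=g(\rho,X_\rho)
\end{equation}
for all $(\mathcal G_t)$-stopping times $\rho\leq1$. In particular, $X$ is strong Markov.
\end{proposition}

\begin{proof}
In this proof, $\mu^n_t$ and $U^n_t$ denote the values at the last point of the $n$-th partition in $[0,t]$. Then $X^n_t\sim\mu^n_t$. By Lemma~\ref{lem:energy}, $U^n_t\to U_t$ in $\F$. Hence $\|\mu_t^n-\mu_t\|_*\to0$, and $\mu^n_t\to\mu_t$ weakly.

\smallskip
\textit{Step 1: the limit is a time-change.} We use compactness of stopping times as in \cite{BC77}. Since $\E[\tau_1^n]=m(U_1^n)$ is bounded, a subsequence of $(M,(\tau^n_t,X^n_t)_{t\in\T})$ converges in law to some $(M,(\tau_t,X_t)_{t\in\T})$. The law of $M$ does not depend on $n$, so the convergence is stable. That is, expectations converge for all bounded functions that are measurable in $M$ and continuous in the other variables. Therefore the Markov property of $M$ in the filtration $\sigma(M_{\cdot\wedge s},\tau_t\wedge s:t\in\T)$ passes to the limit. Let $(\mathcal F_s)$ be the usual augmentation of this filtration. The $\tau_t$ are stopping times, and they are integrable by Fatou's lemma.

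For $f\in\F\cap C_c(E)$ we have
\begin{align*}
  \E|f(M_{\tau^n_t+s})-f(X_t^n)|^2&=\mu_t^n(P_sf^2-2fP_sf+f^2)\\
  &\leq\|\mu^n_t\|_*\big(\|P_sf^2-f^2\|+2\|f\|_\infty\|P_sf-f\|\big).
\end{align*}
This tends to $0$ as $s\downarrow0$, uniformly in $n$. The average $\delta^{-1}\int_0^\delta f(M_{\tau^n_t+s})\dd s$ is a continuous function of $\tau^n_t$. Letting $n\to\infty$ and then $\delta\downarrow0$, we get $f(X_t)=f(M_{\tau_t})$. Thus $M_{\tau_t}=X_t\sim\mu_t$ for $t\in\T$.

By Lemma~\ref{lem:occupation}, $\E[\tau_t]=m(U_t)$, which is continuous in $t$. Taking right limits therefore extends $(\tau_t)_{t\in\T}$ to a time-change on $[0,1]$. It embeds $\mu$ by right-continuity.

\smallskip
\textit{Step 2: the Markov property.} Fix $t\in\T$ and $f=G\phi$ with $\phi\geq0$ bounded and integrable. The functions $F_r^n:=R^n_{r,t}f$ are potentials with $\|F^n_r\|\leq\|f\|$. Along a further subsequence they converge weakly in $\F$ to potentials $F_r$, for all $r\in\T\cap[0,t]$. By \eqref{eq:monotone}, $F_r$ is non-decreasing in $r$, and $F_t=f$.

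Let $h_n:=F^n_r-F_r$. Then $|h_n|\leq f$, and $G_\lambda h_n\to0$ pointwise by Assumption~\ref{ass:form}~(i). So \eqref{eq:spectral} gives $h_n\to0$ in $L^2$. Hence $|h_n|\to0$ weakly in $\F$, and $\mu^n_r(|h_n|)\to0$. Next, $F_r$ and $f$ can be approximated in $\F$ by elements of $\F\cap C_c(E)$. The same approximations converge in $L^1(\mu^n_r)$ and $L^1(\mu^n_t)$, uniformly in $n$. We may thus pass to the limit in \eqref{eq:chainMarkov}, tested against bounded continuous functions of finitely many $(X_q,\tau_q)$. This shows that
\begin{equation}\label{eq:martingale}
  e^{-\tau_r}F_r(X_r),\quad r\in\T\cap[0,t],
\end{equation}
is a bounded martingale in the filtration generated by $(X,\tau)$.

\smallskip
\textit{Step 3: the strong Markov property.} For $r\leq r'$ we have $\cE_1(F_r,F_{r'}-F_r)\geq0$, because $F_r$ is a potential. Hence
\[
  \|F_{r'}-F_r\|^2\leq\|F_{r'}\|^2-\|F_r\|^2.
\]
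So the one-sided limits $F_{r\pm}$ along $\T$ exist in $\F$, and they differ for at most countably many $r$. Choose increasing finite sets $J_j\subset[0,t]$ containing $0$ and $t$, whose union is dense and contains these exceptional points. Consider the functions $F_{v'-}-F_{v+}$, where $v<v'$ are neighbours in $J_j$, and let $N_j$ be their maximum. The largest of their norms tends to $0$, and their squared norms sum to at most $\|f\|^2$. By Lemma~\ref{lem:Dini}, $\sup_{s\leq\tau_1}N_j(M_s)\to0$ a.s.

Put $g_j(r,x):=F_{v+}(x)$ for $r\in[v,v')$. For $q\in\T\cap(r,v')$ we have $0\leq F_q-F_{v+}\leq N_j$, and $F_{v+}(X)$ is right-continuous. So a.s., for all $r<t$ simultaneously,
\[
  \limsup_{q\downarrow r,\,q\in\T}|F_q(X_q)-g_j(r,X_r)|\leq\sup_{s\leq\tau_1}N_j(M_s).
\]
Define $g:=\limsup_jg_j$ on $[0,t)\times E$ and $g(t,\cdot):=f$. Then $e^{-\tau_r}g(r,X_r)$ is the right-continuous regularization of \eqref{eq:martingale}, and hence a $(\mathcal G_r)$-martingale. Optional stopping gives, for $\lambda=1$,
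\begin{equation}\label{eq:onetime}
  \E[e^{-\lambda(\tau_t-\tau_\rho)}f(X_t)\,|\,\mathcal G_\rho]=g(\rho,X_\rho)\quad\text{on }\{\rho\leq t\}.
\end{equation}

Lemma~\ref{lem:step}~(ii) and the argument above remain valid with $e^{-\lambda s}$, $G_\lambda$, $\cE_\lambda$ in place of $e^{-s}$, $G$, $\cE_1$. So for each $\lambda>0$, \eqref{eq:onetime} holds for $f=G_\lambda\phi$ and a suitable $g$. The functions $f$ for which such a $g$ exists form a vector space that is closed under bounded pointwise limits. By the resolvent equation, this space contains $\kappa G_\kappa\phi$ for all $\kappa>0$ and $\phi\in C_c(E)$. It therefore contains $C_c(E)$, and hence all bounded Borel functions. Conditioning successively at the times $t_i\in\T$, we obtain \eqref{eq:additive} for the products
\[
  \psi(\rho)\prod_{i=1}^le^{-\lambda_i(\tau_{\rho\vee t_i}-\tau_\rho)}f_i(X_{\rho\vee t_i}).
\]
The monotone class theorem gives \eqref{eq:additive} in general.

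\smallskip
\textit{Step 4: the limit is non-skipping.} Fix dyadic $r<t$, and let $D:=U_t-U_r$ and $D^n:=U^n_t-U^n_r$. For a difference $\eta$ of measures of finite energy, put
\[
  Q_n(\eta):=\eta(G\eta-R^n_{r,t}G\eta)=\cE_1(G\eta,G\eta-R^n_{r,t}G\eta).
\]
Since $R^n_{r,t}$ is a contraction, this quadratic form satisfies $0\leq Q_n(\eta)\leq2\|\eta\|_*^2$. By \eqref{eq:occupation},
\[
  Q_n(\mu^n_r)=\E\int_{\tau^n_r}^{\tau^n_t}e^{-(s-\tau^n_r)}\dd A_s^{\mu^n_r}\leq\mu^n_r(D^n).
\]
Using $Q_n(\mu_t)\leq2Q_n(\mu^n_r)+2Q_n(\mu_t-\mu^n_r)$ and \eqref{eq:energy}, we get
\begin{equation}\label{eq:Q}
  \limsup_nQ_n(\mu_t)\leq2\mu_r(D)+4\cE(D)\leq6(\Phi(t)-\Phi(r)).
\end{equation}

Let $z_n:=G\mu_t-R^n_{r,t}G\mu_t$, and let $S$ be a stopping time of $M$. Suppose that $S\in[\tau^n_r,\tau^n_t)$. By the lack of memory of the exponential law, the rest of the chain is a chain started from $M_S$ at the step in progress. By \eqref{eq:monotone}, the conditional expectation of $\int_S^{\tau^n_t}e^{-u}\dd A_u^{\mu_t}$ given the past at $S$ is thus at most $z_n(M_S)$. We use this at the times at which $A^{\mu_t}$ crosses a given level.

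Fix $\eps>0$, and put $\chi:=\one_{\{D\leq\eps\}}$ and $\chi_n:=\chi\one_{\{D^n\leq2\eps\}}$. Then
\begin{align*}
  \E\Big[\Big(\int_{\tau^n_r}^{\tau^n_t}e^{-s}\chi_n(M_s)\dd A^{\mu_t}_s\Big)^2\Big]
  &\leq2\,\E\int_{\tau^n_r}^{\tau^n_t}(\chi_nz_n)(M_s)\dd A^{\mu_t}_s\\
  &=2\mu_t(\chi_nz_nD^n)\leq4\eps Q_n(\mu_t).
\end{align*}
Replacing $\chi_n$ by $\chi$ changes the first integral by a variable with mean at most $\mu_t((\chi-\chi_n)D^n)\leq2\mu_t(|D^n-D|)$, which tends to $0$. By stable convergence and \eqref{eq:Q},
\[
  \E[I_{r,t}^2]\leq24\eps(\Phi(t)-\Phi(r)),\qquad\text{where }I_{r,t}:=\int_{\tau_r}^{\tau_t}e^{-s}\chi(M_s)\dd A_s^{\mu_t}.
\]
Summing over a dyadic partition gives $\E[\max_kI_{t_k,t_{k+1}}^2]\leq24\eps\Phi(1)$. On the event where $\sup_{s\leq\tau_1}\max_k\Delta_kU(M_s)\leq\eps$, we have $a_k\leq e^{\tau_1}I_{t_k,t_{k+1}}$ for all $k$. By \eqref{eq:epsn}, the probability of this event tends to $1$ as the partition is refined. Since $\eps$ is arbitrary, $\max_ka_k\to0$ in probability.
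\end{proof}

\subsection{Solution to the Time-Change Equation}

If $\mu$ comes from a coefficient $\sigma$, then the limiting clock can be identified.

\begin{proposition}\label{prop:clock}
Suppose that $U_t\,m=\int_0^t\sigma(r,\cdot)\mu_r\dd r$ for a Borel function $\sigma\geq0$ and all $t$. Then the time-change of Proposition~\ref{prop:limit} solves \eqref{eq:TC}.
\end{proposition}

\begin{proof}
Let $\mathcal T_s:=\inf\{t:\tau_t>s\}\wedge1$. By Lemma~\ref{lem:occupation} and a monotone class argument, all Borel $\psi\geq0$ satisfy
\begin{equation}\label{eq:spacetime}
  \E\int_0^{\tau_1}\psi(\mathcal T_s,M_s)\dd s=\int_0^1\int_E\psi(t,x)\sigma(t,x)\,\mu_t(\d x)\dd t.
\end{equation}

We first show that $\tau$ is continuous. Write $\mu_t=p_tm+\one_{\Xi_t}\mu_t$, where $p$ is jointly Borel and $\Xi\subset[0,1]\times E$ is a Borel set with $m$-null sections $\Xi_t$. Consider the measure
\[
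  \Gamma(\psi):=\E\sum_{t}\int_{\tau_{t-}}^{\tau_t}\psi(t,M_s)\dd s.
\]
By \eqref{eq:spacetime}, $\Gamma\ll\mu_t(\d x)\dd t$. For rational $u$ the variable $\mathcal T_u$ is $\mathcal F_u$-measurable. So $\int_u^\infty\one_\Xi(\mathcal T_u,M_s)\dd s=0$ a.s., by the Markov property and Assumption~\ref{ass:form}~(i). As $\mathcal T=t$ on $(\tau_{t-},\tau_t)$, this gives $\Gamma(\Xi)=0$. Hence $\Gamma\ll p_t(x)\,m(\d x)\dd t$.

Consequently, for $\Gamma$-a.e.\ $(t,x)$, the averages of $p_\cdot(x)$ over the dyadic intervals containing $t$ converge to $p_t(x)$, and $p_t(x)>0$. With $\bar a_k$ as in Lemma~\ref{lem:sums}, Fatou's lemma shows that a.s., for every jump time $t$ of $\tau$,
\[
  \liminf_{n\to\infty}\max_k\bar a_k\geq\int_{\tau_{t-}}^{\tau_t}p_t(M_s)\dd s>0.
\]
The left-hand side vanishes a.s.\ by Lemma~\ref{lem:sums}~(iii). Thus $\tau$ is continuous, and \eqref{eq:spacetime} becomes
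\begin{equation}\label{eq:Revuz}
  \E\int_0^1\psi(t,X_t)\dd\tau_t=\E\int_0^1\psi(t,X_t)\sigma(t,X_t)\dd t.
\end{equation}

Now let $\dot\tau_t:=\limsup_{j\to\infty}j(\tau_{(t+1/j)\wedge1}-\tau_t)\in[0,\infty]$. At a $(\mathcal G_t)$-stopping time $\rho$, the variable $\dot\tau_\rho$ is $\mathcal G_\rho$-measurable. It is also a function of $(\rho,\tau_{\rho\vee\cdot}-\tau_\rho)$. By \eqref{eq:additive}, applied to $\arctan\dot\tau_\rho$, there is a Borel function $g$ with $\dot\tau_\rho=g(\rho,X_\rho)$ a.s.\ for every $\rho$. We apply this at the times at which $t+\tau_t$ reaches a given level. By Fubini's theorem, a.s.\ $\dot\tau_t=g(t,X_t)$ for $(\d t+\d\tau_t)$-a.e.\ $t$.

The set $\{t:\dot\tau_t=\infty\}$ is Lebesgue-null and carries the singular part of $\d\tau$. By \eqref{eq:Revuz} with $\psi=\one_{\{g=\infty\}}$, this singular part vanishes. So $\d\tau_t=g(t,X_t)\dd t$, and \eqref{eq:Revuz} gives $g=\sigma$ almost everywhere for $\mu_t(\d x)\dd t$.
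\end{proof}

\section{A Uniqueness Result for Time-Changes with Given Marginals}\label{sec:uniqueness}

We now show that the process constructed above is the only one of its kind. The following two theorems are our main results.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:form} holds, and let $\mu$ be an admissible curve.
\begin{enumerate}
\item[(i)] There is a non-skipping time-change that embeds $\mu$ and for which $X$ is strong Markov.
\item[(ii)] The law of $X$ is the same for all such time-changes. We denote it by $\P^\mu$. In particular, if a continuous time-change embeds $\mu$ and $X$ is strong Markov, then $X$ has law $\P^\mu$.
\item[(iii)] The chains \eqref{eq:chain} along any partitions with mesh tending to $0$ converge to $\P^\mu$ in finite-dimensional distributions. If $\mu^n\to\mu$ as in \eqref{eq:convergence}, then $\P^{\mu^n}\to\P^\mu$ in the same sense.
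\end{enumerate}
Under Assumption~\ref{ass:Feller}, this applies to every weakly continuous curve that is embedded by some time-change.
\end{theorem}

\begin{theorem}\label{thm:FP}
Suppose that Assumptions~\ref{ass:form} and~\ref{ass:Feller} hold, and let $\sigma\colon[0,1]\times E\to[0,\infty)$ be Borel. Taking marginals is a bijection from the laws of strong Markov solutions $X$ to \eqref{eq:TC} with $X_0\sim\mu_0$ onto the integrable solutions to \eqref{eq:FP} with initial value $\mu_0$.
\end{theorem}

\subsection{Conditioning on the Past}

Let $\tau$ be a non-skipping time-change that embeds $\mu$, and let $X$ be strong Markov. Fix dyadic numbers $r<t<1$ and a Borel function $\phi\colon E\to[0,1]$. For dyadic $q\geq r$, choose a Borel function $h_q\colon E\to[0,1]$ with
\[
  H_q:=h_q(X_q)=\E[\phi(X_r)\,|\,X_q].
\]
By Lemma~\ref{lem:occupation} there is a unique $V_q\in\F$ with
\begin{equation}\label{eq:V}
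  \cE(V_q,\cdot)=\phi\mu_r-h_q\mu_q.
\end{equation}
If $X$ solved \eqref{eq:TC} with smooth data, we would have $\partial_qV=\sigma h\mu=h\,\partial_qU$. The next proposition establishes this relation in the form needed for an energy estimate.

\begin{proposition}\label{prop:local}
With $t_k=k2^{-n}$, one has
\[
  \lim_{n\to\infty}\sum_{k:\,r\leq t_k<t}e_k=0,\qquad\text{where }e_k:=\int_E|\Delta_kV-h_{t_{k+1}}\Delta_kU|\dd\mu_{t_{k+1}}.
\]
\end{proposition}

\begin{proof}
\textit{Step 1.} By the Markov property, $H_q=\E[\phi(X_r)\,|\,X_u,u\geq q]$. So $(H_q)$ is a bounded reverse martingale. Its right limits $\bar H_u:=\lim_{q\downarrow u}H_q$, $u\in[r,1)$, form an RCLL process adapted to $(\mathcal H_u)$. For dyadic $q<1$ we have $\bar H_q=H_q$ a.s., because $\sigma(X_u:u>q)=\sigma(X_u:u\geq q)$.

On the other hand, $\bar H_u=\Psi(u,X_{u\vee\cdot})$ for the Borel function
\[
  \Psi(u,w):=\one_{[r,1)}(u)\limsup_{q\downarrow u}h_q(w_q).
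\]
By the strong Markov property there is a Borel function $g$ with values in $[0,1]$ such that $\bar H_\rho=g(\rho,X_\rho)$ on $\{r\leq\rho<1\}$ for all stopping times $\rho$. The optional section theorem shows that, a.s.,
\begin{equation}\label{eq:germ}
  \bar H_u=g(u,X_u)\quad\text{for all }u\in[r,1).
\end{equation}

Let $B$ be the process from Lemma~\ref{lem:sums}~(iii), and let $\delta>0$. The functional $\psi\mapsto\E\int_0^1\psi(u,X_u)\dd B_u$ is a finite Borel measure on $[0,1]\times E$, so $g$ can be approximated by continuous functions in its $L^1$-space. By \eqref{eq:germ}, there is $\theta\in C_c([0,1]\times E)$ with values in $[0,1]$ such that
\begin{equation}\label{eq:theta}
  \E\int_0^1Y_u\dd B_u\leq\delta,\qquad\text{where }Y_u:=\one_{[r,t]}(u)\,|\bar H_u-\theta(u,X_u)|.
\end{equation}

\textit{Step 2.} Apply Lemma~\ref{lem:occupation} with $S=\tau_{t_k}$, $S'=\tau_{t_{k+1}}$ and $\xi=H_{t_k}$. By the Markov property, the measures $\alpha$ and $\beta$ are $h_{t_k}\mu_{t_k}$ and $h_{t_{k+1}}\mu_{t_{k+1}}$. So the function $V$ of that lemma is $\Delta_kV$. For $\xi=1$ it is $\Delta_kU$. Write $\theta_k:=\theta(t_k,\cdot)$. For Borel $\psi$ with $|\psi|\leq1$, \eqref{eq:occupation} gives
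\begin{align*}
  \int_E\psi\,(\Delta_kV-\theta_{k+1}\Delta_kU)\dd\mu_{t_{k+1}}
  &=\E\int_{\tau_{t_k}}^{\tau_{t_{k+1}}}\psi(M_s)\big(H_{t_k}-\theta_{k+1}(M_s)\big)\dd A_s^{\mu_{t_{k+1}}}\\
  &\leq\E[(Y_{t_k}+o_k)a_k],
\end{align*}
where $o_k:=\sup\{|\theta_k(X_{t_k})-\theta_{k+1}(M_s)|:\tau_{t_k}\leq s\leq\tau_{t_{k+1}}\}$. Moreover, with $b_k:=\Delta_kU(X_{t_{k+1}})$,
\[
  \int_E|\theta_{k+1}-h_{t_{k+1}}|\,\Delta_kU\dd\mu_{t_{k+1}}=\E[Y_{t_{k+1}}b_k].
\]
Taking the supremum over $\psi$ and summing, we obtain
\[
  \sum_ke_k\leq\E\sum_k(Y_{t_k}a_k+Y_{t_{k+1}}b_k)+\E\sum_ko_ka_k.
\]

By Lemma~\ref{lem:sums}~(iii) and \eqref{eq:theta}, the upper limit of the first term is at most $2\delta$. For the second term, note that $\theta$ is uniformly continuous and $M$ is RCLL on $[0,\tau_1]$. So the number of $k$ with $o_k>\delta$ is bounded, uniformly in $n$, by a finite random variable $K$. Thus
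\[
  \sum_ko_ka_k\leq\delta\sum_ka_k+\Big(K\max_ka_k\Big)\wedge\sum_ka_k.
\]
The last summand tends to $0$ in probability because $\tau$ is non-skipping. It tends to $0$ in $L^1$ by Lemma~\ref{lem:sums}~(i). Hence $\limsup_n\sum_ke_k\leq(2+\Phi(1))\delta$, and $\delta$ was arbitrary.
\end{proof}

\subsection{From the Energy Estimate to Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:limit} with $\mu^n=\mu$.

\textit{(ii)} Consider two such time-changes, and mark the objects of the second one by a prime. Fix $r$, $t$ and $\phi$ as above, and put $w_q:=V_q-V'_q$ and $d_q:=h_q-h'_q$. Then $w_r=0$, and $\cE(w_q,\cdot)=-d_q\mu_q$ by \eqref{eq:V}. Since $|d_q|\leq1$ and $\Delta_kU\geq0$,
\begin{align*}
  \cE(w_{t_{k+1}})-\cE(w_{t_k})&\leq2\cE(w_{t_{k+1}},\Delta_kw)=-2\int_Ed_{t_{k+1}}\Delta_kw\dd\mu_{t_{k+1}}\\
  &\leq-2\int_Ed_{t_{k+1}}^2\Delta_kU\dd\mu_{t_{k+1}}+2(e_k+e_k')\leq2(e_k+e_k').
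\end{align*}
We sum over $k$ and let $n\to\infty$. Proposition~\ref{prop:local} gives $\cE(w_t)=0$, and therefore $h_t\mu_t=h'_t\mu_t$. As $\phi$ is arbitrary, $(X_r,X_t)$ and $(X_r',X_t')$ have the same law for all dyadic $r<t<1$.

Both processes are Markov and right-continuous, so their laws agree on $[0,1)$. Finally, $\E[\tau_1-\tau_t]=m(U_1-U_t)\to0$ as $t\uparrow1$. Since $M$ is quasi-left-continuous, $X_{1-}=X_1$ a.s., and likewise for $X'$. So the laws agree on $[0,1]$. The assertion on continuous time-changes follows from Lemma~\ref{lem:sums}~(ii).

\textit{(iii)} In Proposition~\ref{prop:limit} the set $\T$ may contain any given finite set of times. By (ii), every limit point has law $\P^\mu$. Hence the chains for $\mu^n$ converge to $\P^\mu$ whenever $\mu^n\to\mu$ and the mesh tends to $0$. The case $\mu^n=\mu$ is the first assertion.

For the second assertion, fix finitely many times. By the first assertion we can choose, for each $n$, a partition of mesh at most $1/n$ such that the law of the chain for $\mu^n$ at these times is within Prokhorov distance $1/n$ of that under $\P^{\mu^n}$. These chains converge to $\P^\mu$, and so does $\P^{\mu^n}$.

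The last statement of the theorem is Lemma~\ref{lem:automatic}~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
The marginals of a solution to \eqref{eq:TC} form an integrable solution to \eqref{eq:FP}, by Dynkin's formula and $\E[\tau_1]<\infty$. Every integrable solution is admissible by Lemma~\ref{lem:automatic}~(ii). The map is therefore onto by Propositions~\ref{prop:limit} and~\ref{prop:clock}. It is one-to-one by Theorem~\ref{thm:main}~(ii), since the clock in \eqref{eq:TC} is continuous.
\end{proof}

\begin{remark}
Let $M$ be Brownian motion on $\R$ with generator $\partial_x^2$. Every weakly continuous curve with finite second moments that increases in convex order is admissible, with $U_t(y)=\int(x-y)^+(\mu_t-\mu_0)(\d x)$. By the Dambis--Dubins--Schwarz theorem, Theorem~\ref{thm:main}~(ii) thus contains Lowther's uniqueness theorem \cite{Low08a} for square-integrable continuous martingales.

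The non-skipping condition cannot be omitted. Let $\mu_0$ be Gaussian, and let $\tau$ be an independent Poisson process of rate $1$. Then $X$ is strong Markov and has jumps. Its marginals have positive densities $p_t$ and solve \eqref{eq:FP} with $\sigma(t,\cdot)=p_t^{-1}\int_0^1P_sp_t\dd s$. By Theorem~\ref{thm:FP} they are also the marginals of a continuous strong Markov time-change.
\end{remark}

\begin{remark}
Uniqueness is in law, and the stopping times may use randomness other than $M$. We do not know whether they can always be taken in the filtration of $M$. Admissibility also excludes initial laws that charge polar sets, such as a point mass for planar Brownian motion. If $\mu$ is admissible on $[\eps,1]$ for every $\eps>0$, then uniqueness for continuous clocks still follows by restarting at time $\eps$.
\end{remark}

\subsection{Failure of Uniqueness without Symmetry}

The uniform motion $M_s=M_0+s$ on $\R$ has a bounded resolvent kernel but is not symmetric. For this process, \eqref{eq:TC} is an ordinary differential equation.

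\begin{theorem}\label{thm:counter}
There are a continuous function $\sigma\colon[0,1]\times\R\to[1,3]$ and bounded strong Markov processes $X$, $X'$ with the following properties. The paths of both processes solve $\dot x=\sigma(t,x)$. For each $t$, the variables $X_t$ and $X'_t$ have the same atomless law. The laws of $X$ and $X'$ are different.
\end{theorem}

\begin{proof}
\textit{Step 1.} For a family $(U_t)_{t\in[0,1]}$ of functions on $\R$, call $(I,y)$ a \emph{wall} if $I$ is a relatively open interval of $[0,1]$ on which $t\mapsto U_t(y)$ is constant. We construct an admissible curve for Brownian motion with generator $\partial_x^2$, with $U_1\neq0$, and walls $(I_j,y_j)_{j\geq1}$ such that
\begin{equation}\label{eq:dense}
  \{y_j:t\in I_j\}\text{ is dense in }\R\text{ for every }t\in[0,1].
\end{equation}

Let $\varphi$ be the standard normal density and $\eps:=\varphi(1)/3$. Put $U^0_t:=t\psi$, where $\psi\in C_c^\infty(0,1)$ is non-negative, non-zero and satisfies $\|\psi\|_{C^2}\leq\eps$. Suppose that $U^{n-1}$ is a non-decreasing piecewise affine curve in $C_c^\infty(0,1)$. Choose a smooth partition of unity $\chi_1+\chi_2+\chi_3=1$ with $\chi_i=1$ on $S_i:=(3\mathbb Z+i)/n$. Choose a time grid that contains all breakpoints used so far.

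On a grid interval $[a,b]$, let $U^n$ start from $U^{n-1}_a$ and increase by $\chi_i(U^{n-1}_b-U^{n-1}_a)$ at constant speed during the $i$-th third, for $i=1,2,3$. If the grid is fine enough, then $\sup_t\|U^n_t-U^{n-1}_t\|_{C^2}\leq2^{-n}\eps$. The limit $U$ is non-decreasing and continuous in $C^2$, and it agrees with $U^n$ at the endpoints of all thirds of stage $n$. The measures $\mu_t:=(\varphi+U_t'')\dd x$ have positive densities and form an admissible curve.

The union of two adjacent thirds of stage $n$ misses one of the three types, say $i$. For $y\in S_i$, the function $U^n_\cdot(y)$ is constant on this union. By monotonicity, so is $U_\cdot(y)$. The relative interiors of these unions cover $[0,1]$. This gives countably many walls with \eqref{eq:dense}.

\smallskip
\textit{Step 2.} Let $Z$ be the strong Markov process with marginals $\mu$ given by Theorem~\ref{thm:main}. It is a martingale, since its clock is integrable. Let $F_t$ be the distribution function of $\mu_t$, and put $Z'_t:=F_t^{-1}(F_0(Z_0))$. The continuous process $Z'$ has marginals $\mu$. It is strong Markov, because $(t,Z'_t)$ determines its whole path. The laws of $Z$ and $Z'$ differ. Otherwise $Z_1$ would be a function of $Z_0$, so that $Z_1=\E[Z_1|Z_0]=Z_0$, which contradicts $U_1\neq0$.

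Neither process crosses a wall $(I,y)$. Indeed, $\E(Z_t-y)^\pm=\E(Z_0-y)^\pm+U_t(y)$ is constant on $I$. So $(Z-y)^+$ and $(Z-y)^-$ are non-negative martingales on $I$, and they stay at zero once they reach it. Since $Z_t\neq y$ a.s.\ for each $t$, the indicator $\one_{\{Z_t>y\}}$ is a.s.\ constant on $I$. Then $F_t(y)$ is constant on $I$, and so is $\one_{\{Z'_t>y\}}$.

\smallskip
\textit{Step 3.} Choose $\phi_j\in C^1[0,1]$ with $|\phi_j|,|\phi'_j|\leq2^{-j}$, such that $\phi_j>0$ on $I_j$ and $\phi_j=\phi_j'=0$ off $I_j$. Define
\[
  \Theta_t(x):=2t+\sum_j\phi_j(t)\one_{\{x>y_j\}},\qquad
  \sigma(t,z):=2+\sum_{j:\,t\in I_j}\phi_j'(t)\Big(\frac{(z-\Theta_t(y_j))^+}{\phi_j(t)}\wedge1\Big).
\]
Each term of the second series, extended by $0$ off $I_j$, is continuous. So $\sigma$ is continuous, with values in $[1,3]$. Moreover,
\[
  \sigma(t,\Theta_t(x))=2+\sum_j\phi'_j(t)\one_{\{x>y_j\}}.
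\]

By \eqref{eq:dense} each $\Theta_t$ is strictly increasing, and $x=\inf\{y\in\mathbb Q:\Theta_t(y)>\Theta_t(x)\}$ is a Borel function of $(t,\Theta_t(x))$. Hence $X_t:=\Theta_t(Z_t)$ and $X'_t:=\Theta_t(Z'_t)$ are strong Markov, have the same atomless marginals, and have different laws. By Step 2, the $j$-th indicator in $\Theta_t(Z_t)$ is constant on $I_j$. The series may thus be differentiated term by term, which gives $\dot X_t=\sigma(t,X_t)$. The same holds for $X'$.
\end{proof}

\begin{remark}
The process $X'$ is the quantile process of its marginals. As these are atomless, it is also their Markov-quantile process. It minimizes the action $\E\int_0^1|\dot X_t|^2\dd t$ among processes with these marginals \cite{BJ21}. Both $X$ and $X'$ have action $\int_0^1\E[\sigma(t,X_t)^2]\dd t$, so $X$ is a second strong Markov minimizer.
\end{remark}

\appendix

\section{Auxiliary convergence results}\label{sec:appendix}

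The results of this appendix rely only on Section~\ref{sec:notation} and Lemmas~\ref{lem:energy} and~\ref{lem:occupation}. The first one is a substitute for Dini's theorem.

\begin{lemma}\label{lem:Dini}
For each $n$, let $(d_{n,k})_k$ be finitely many non-negative elements of $\F$ with $\sum_kd_{n,k}\leq d$, where $d\in L^2\cap L^\infty$. Suppose that
\[
  C:=\sup_n\sum_k\|d_{n,k}\|^2<\infty,\qquad\max_k\|d_{n,k}\|_{L^2}\to0,
\]
and that $N_n:=\max_kd_{n,k}$ is non-increasing in $n$. If the law of $M_0$ has finite energy, then a.s.\ $\sup_{s\leq c}N_n(M_s)\to0$ for all $c<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:spectral},
\[
  \|N_n\|_{L^2}^2\leq\sum_k\|d_{n,k}\|_{L^2}^2\leq\big(d,\max_k\lambda G_\lambda d_{n,k}\big)_{L^2}+C/\lambda.
\]
The $d_{n,k}$ are uniformly bounded and uniformly small in $L^2$. By Assumption~\ref{ass:form}~(i), the maximum on the right tends to $0$ pointwise, and it is dominated by $\lambda G_\lambda d$. Letting $n\to\infty$ and then $\lambda\to\infty$ gives $N_n\to0$ in $L^2$.

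Since $\|N_n\|^2\leq C$ by (F1), we have $N_n\to0$ weakly in $\F$. By Mazur's lemma, the $N_n$ have finite convex combinations of arbitrarily small norm. Each of these dominates $N_n$ for large $n$. The claim now follows from (F3) and monotonicity in $n$.
\end{proof}

From now on, $\tau$ is a time-change that embeds an admissible curve $\mu$, and $t_k=k2^{-n}$. By Lemma~\ref{lem:energy}, we may apply Lemma~\ref{lem:Dini} to $d_{n,k}=\Delta_kU$. Thus
\begin{equation}\label{eq:epsn}
  \eps_n:=\sup_{s\leq\tau_1}\max_k\Delta_kU(M_s)\to0\quad\text{a.s.}
\end{equation}
Recall $a_k$ from \eqref{eq:ak}. Let $b_k:=\Delta_kU(X_{t_{k+1}})$. Define $\bar a_k$ like $a_k$, with $2^n\int_{t_k}^{t_{k+1}}\mu_r\dd r$ in place of $\mu_{t_{k+1}}$.

\begin{lemma}\label{lem:sums}
\begin{enumerate}
\item[(i)] The sums $\sum_ka_k$, $n\in\mathbb N$, are uniformly integrable and have mean at most $\Phi(1)$.
\item[(ii)] If $\tau$ is continuous, then it is non-skipping.
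\item[(iii)] If $\tau$ is non-skipping, then $\max_k\bar a_k\to0$ in probability. Moreover, there is a continuous non-decreasing integrable process $(B_t)_{t\in[0,1]}$ such that
\[
  \limsup_{n\to\infty}\E\sum_k(Y_{t_k}a_k+Y_{t_{k+1}}b_k)\leq2\,\E\int_0^1Y_t\dd B_t
\]
for every bounded measurable process $Y\geq0$ whose paths have at most countably many discontinuities.
\end{enumerate}
\end{lemma}

\begin{proof}
We consider three rules. For each $k$, let $(\hat U_k,\hat\mu_k)$ be the value of $(U,\mu)$ at $t_k$ (left rule), its value at $t_{k+1}$ (right rule), or its average over $[t_k,t_{k+1}]$. In each case $U_{t_k}\leq\hat U_k\leq U_{t_{k+1}}$ and $\cE(\hat U_k,\cdot)=\mu_0-\hat\mu_k$. Put
\begin{align*}
  \hat a_k&:=A^{\hat\mu_k}_{\tau_{t_{k+1}}}-A^{\hat\mu_k}_{\tau_{t_k}},\\
  c_k&:=(\hat U_k-U_{t_k})(X_{t_k})+\hat a_k+(U_{t_{k+1}}-\hat U_k)(X_{t_{k+1}}),\qquad B^n_{t_j}:=\sum_{k<j}c_k.
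\end{align*}
Then $a_k\leq c_k$ for the right rule, and $b_k\leq c_k$ for the left rule.

\smallskip
\textit{Step 1: a decomposition in the time scale of $M$.} Let $\mathsf U^n_s:=\hat U_k$ for $s\in[\tau_{t_k},\tau_{t_{k+1}})$, let $\mathsf U^n_s:=U_1$ for $s\geq\tau_1$, and let $\mathsf U^n_{0-}:=0$. By (F4), $\hat L^k:=\hat U_k(M)+A^{\mu_0}-A^{\hat\mu_k}$ is a martingale. Define
\[
  Z^n_s:=\mathsf U_s^n(M_{s\wedge\tau_1})+A^{\mu_0}_{s\wedge\tau_1},\qquad
  L^n_s:=\sum_k\big(\hat L^k_{s\wedge\tau_{t_{k+1}}}-\hat L^k_{s\wedge\tau_{t_k}}\big),\qquad C^n:=Z^n-L^n.
\]
The martingale $L^n$ has jumps bounded by $\|U_1\|_\infty$. Telescoping gives
\begin{equation}\label{eq:telescope}
  B^n_{t_j}=U_{t_j}(X_{t_j})+A^{\mu_0}_{\tau_{t_j}}-L^n_{\tau_{t_j}}.
\end{equation}
Consequently $C^n_s=B_1^n$ for $s\geq\tau_1$, and
\[
  C^n_s=B^n_{t_k}+(\hat U_k-U_{t_k})(X_{t_k})+A^{\hat\mu_k}_s-A^{\hat\mu_k}_{\tau_{t_k}},\quad s\in[\tau_{t_k},\tau_{t_{k+1}}).
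\]
So $C^n$ is non-negative and non-decreasing. Its jump at time $s$ is $(\mathsf U^n_s-\mathsf U^n_{s-})(M_s)\leq\|U_1\|_\infty$. If $\tau_{t_k}<\tau_{t_{k+1}}$, then $\hat a_k$ is the increment of $C^n$ over the open interval $(\tau_{t_k},\tau_{t_{k+1}})$.

By Lemma~\ref{lem:occupation}, $A^{\mu_0}_{\tau_1}$ and $B^n_1$ are integrable. Hence $L^n$ is uniformly integrable, and $\E[B_1^n]=\Phi(1)$ by \eqref{eq:telescope}. Optional stopping at the first time $C^n$ exceeds a level $c$ gives
\[
  \E[(B_1^n-c)^+]\leq\E\big[2\|U_1\|_\infty+A^{\mu_0}_{\tau_1};\,B_1^n>c\big].
\]
As $\P(B_1^n>c)\leq\Phi(1)/c$, the variables $B_1^n$ are uniformly integrable. This proves (i).

\smallskip
\textit{Step 2: convergence of the martingale parts.} The argument is of the type used in \cite{BP90}. Let $n\leq n'$, with an arbitrary rule at each of the two levels. Put $\tilde Z:=Z^n-Z^{n'}$, and define $\tilde L$ and $\tilde C$ likewise. For each $s$, the functions $\mathsf U^n_s$ and $\mathsf U^{n'}_s$ lie between the same two functions $U_{t_k}$ and $U_{t_{k+1}}$ of level $n$. So $|\tilde Z|\leq\eps_n$, and the jumps of $\tilde C$ are at most $2\eps_n$. The total variation of $\tilde C$ is at most $B_1^n+B_1^{n'}$.

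Let $S$ be the first time $|\tilde Z|$ exceeds $\delta>0$. It\^o's formula for $\tilde Z^2$ gives, after localization,
\[
  \E\big[[\tilde Z]_S\big]\leq\E[\eps_n^2]+4\delta\Phi(1).
\]
Since $\P(S<\infty)\leq\P(\eps_n>\delta)$ and $\delta$ is arbitrary, $[\tilde Z]_\infty\to0$ in probability as $n\to\infty$, uniformly in $n'$. The same holds for $[\tilde C]_\infty\leq2\eps_n(B^n_1+B_1^{n'})$, and hence for $[\tilde L]_\infty$. The martingales $\tilde L$ have uniformly bounded jumps. By Lenglart's inequality,
\begin{equation}\label{eq:Cauchy}
  \sup_s|L^n_s-L^{n'}_s|+\sup_s|C^n_s-C^{n'}_s|\to0
\end{equation}
in probability as $n\to\infty$, uniformly in $n'\geq n$.

\smallskip
\textit{Step 3: conclusion.} Let $\tau$ be continuous. For fixed $n$, the largest increment of $C^n$ over the open intervals $(\tau_{t_k},\tau_{t_{k+1}})$ of level $n'$ tends to $0$ as $n'\to\infty$. This is because the finitely many functionals $A^{\hat\mu_k}$ of level $n$ are continuous. Together with \eqref{eq:Cauchy}, this gives (ii).

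Now let $\tau$ be non-skipping. By \eqref{eq:Cauchy} with $n'=n$, we have $\max_k\hat a_k\to0$ in probability for each rule. In particular this holds for $\bar a_k$. Also $\max_kc_k\leq\max_k\hat a_k+2\eps_n\to0$ in probability.

By \eqref{eq:telescope} and \eqref{eq:Cauchy}, there is a non-decreasing process $B$ on the dyadic numbers such that $\max_j|B^n_{t_j}-B_{t_j}|\to0$ in probability, for each rule. The largest increment of $B$ at level $n$ therefore tends to $0$ in probability. It is monotone in $n$, so it tends to $0$ a.s. Thus $B$ extends to a continuous process on $[0,1]$.

The measures $\sum_kc_k\delta_{t_k}$ and $\sum_kc_k\delta_{t_{k+1}}$ converge weakly to $\d B$, in probability. The paths of $Y$ are continuous $\d B$-a.e. Hence $\sum_kY_{t_k}c_k$ and $\sum_kY_{t_{k+1}}c_k$ converge to $\int_0^1Y_t\dd B_t$ in probability, and in $L^1$ by uniform integrability. Using the right rule for $a_k$ and the left rule for $b_k$ gives (iii).
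\end{proof}

\end{document}
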